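\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\seff}{\bar s_{\rm eff}}
\begin{document}
\title{Local-Duality QCD Sum Rule for Pseudoscalar-Meson\\ Transition Form Factors at Three Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the first nonvanishing radiative correction, of order $\alpha_{\rm s}^2$, to the spectral density of the local-duality sum rule for $\pi^0\to\gamma\,\gamma^*$. The result is a closed expression in polylogarithms, valid for all $s/Q^2$. The underlying three-loop triangle amplitude was previously known only through a few terms of its soft-photon expansion. At fixed effective threshold, the correction gives $Q^2F_{\pi\gamma}(Q^2)$ a logarithmic rise of relative slope $\alpha_{\rm s}^2/4$, far smaller than the slope fitted to the {\sc BaBar} data.
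\end{abstract}

\section{Motivation for Going Beyond Two Loops}

A QCD sum rule in the limit of \emph{local duality} (LD) equates a hadronic form factor to the integral of a perturbative spectral density up to an \emph{effective threshold} \cite{ld}. Balakireva, Lucha and Melikhov \cite{blm,lm} applied such sum rules to light pseudoscalar mesons. They found that the growth of $Q^2F_{\pi\gamma}(Q^2)$ reported by {\sc BaBar} \cite{babar}, and not confirmed by Belle \cite{belle}, is incompatible with a constant threshold.

The spectral density in that analysis is the one-loop one, because the two-loop term vanishes \cite{jt}. Higher orders were expected to be nonzero \cite{lm}, and they may matter. A small change of the density can change the form factor substantially \cite{kot}, and suitable ad hoc corrections reproduce the logarithmic growth seen by {\sc BaBar} \cite{kot,ms}.

The closest earlier result is that of Mondejar and Melnikov \cite{mm}. They expanded the three-loop triangle amplitude in the momentum of a soft photon, published the terms through second order, and found them proportional to the $\beta$ function. Finitely many terms of this expansion do not determine the discontinuity needed in the sum rule. To our knowledge, that discontinuity has remained unknown.

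We obtain the whole function. Conformal symmetry would fix the triangle up to normalization \cite{schreier}, so its three-loop shape obeys an \emph{anomalous Ward identity} \cite{cwi} whose source is only of order $\alpha_{\rm s}$. We calculate this source, which determines the amplitude up to three constants. The constants follow from Ref.~\cite{mm}. Two further known results, not used in the derivation, serve as checks. We borrow the ideas of Lagrangian insertions in current correlators (see, e.g., Ref.~\cite{chsy}) and of charge flux at infinity \cite{hm}.

\section{Dispersive Sum Rule and Its Three-Loop Spectral Density}

We work in massless perturbative QCD and write
$$a=\frac{\alpha_{\rm s}}{4\pi},\qquad \frac{\dd a}{\dd\ln\mu^2}=-\beta_0a^2+\dots,\qquad \beta_0=11-\tfrac23n_f,\qquad C_F=\tfrac43 .$$
For a fraction $u$ we set $\bar u=1-u$. A star denotes complex conjugation.

Let $\mathcal T_{\rho\mu\nu}$ be the correlator of the isovector axial current, of momentum $p=q+k$, with two electromagnetic currents, of momenta $q$ and $k$. We take $p^2=-P^2$, $q^2=-Q^2$ and $k^2=0$. For polarization vectors $e,\varepsilon$ orthogonal to $q$ and $k$, we define $\mathcal F$ by
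\begin{equation}
k^\rho e^\mu\varepsilon^\nu\,\mathcal T_{\rho\mu\nu}\propto(k\cdot p)\,\epsilon_{e\varepsilon qk}\,\mathcal F(P^2,Q^2),
\label{proj}
\end{equation}
normalized so that the pion pole has residue $f_\pi F_{\pi\gamma}(Q^2)$, with $f_\pi=130$ MeV. The dispersion representation and the LD sum rule read \cite{ld,lm}
\begin{equation}
\mathcal F=\int_0^\infty\frac{\dd s\,\sigma(s,Q^2)}{s+P^2},\qquad
F_{\pi\gamma}(Q^2)=\frac1{f_\pi}\int_0^{\seff}\dd s\,\sigma(s,Q^2).
\label{sr}
\end{equation}
Since the $O(a)$ term vanishes \cite{jt}, the $O(a^2)$ term contains no $\ln\mu$. Through this order we may therefore write
\begin{equation}
\sigma=\frac{N\,Q^2}{(s+Q^2)^2}\;h\!\left(\frac{Q^2}{s+Q^2}\right),\qquad
\mathcal F=N\int_0^1\frac{\dd u\;u\,h(u)}{uP^2+\bar uQ^2},\qquad N=\frac1{2\sqrt2\,\pi^2},
\label{hdef}
\end{equation}
where $h=1$ through two loops.

Our \emph{main result} is
\begin{equation}
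\boxed{\begin{aligned}
h(u)&=1+\beta_0C_Fa^2H(u)+O(a^3),\qquad H(u)=2\,[\Lambda(u)+\Lambda(\bar u)],\\
\Lambda(u)&=3\,\Li_3(u)-[\Li_2(u)+\zeta_2]\ln u-3\zeta_3 .
\end{aligned}}
\label{main}
\end{equation}
This is the complete three-loop term, including all colour factors. The reflection formula of the dilogarithm gives
\begin{equation}
u\Lambda'(u)=\Li_2(u)-\Li_2(\bar u),\qquad\Lambda(1)=0,
\label{lam}
\end{equation}
from which
\begin{equation}
u\bar u\,H'(u)=2\,[\Li_2(u)-\Li_2(\bar u)],\qquad
\int_0^z\dd u\,H(u)=2\,[z\Lambda(z)-\bar z\Lambda(\bar z)].
\label{Hprop}
\end{equation}
The next three sections derive Eq.~(\ref{main}).

\section{Conformal Ward Identity on the Light Front}

Through three loops all three currents lie on one quark loop, by Furry's theorem and the vanishing flavour trace of the axial current. The two quark chiralities contribute equally. It thus suffices to study three currents $J$ of one chirality.

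We use light-front quantization in the gluon gauge $A^+=0$ \cite{lb}, with $k\cdot x\propto x^+$, $p^+=1$ and $p_\perp=0$. Let $t$ be $x^+$ continued to imaginary values and normalized so that states evolve with $\exp(-t\hat M^2)$, where $\hat M^2$ is the mass-squared operator. Let $w=x^1+ix^2$.

A gauge transformation turns the potential of the circularly polarized real photon into a minus component proportional to $k^-w\,e^{-ik\cdot x}$. The photon then couples to the \emph{dipole operator}
$$d(t)=\int\dd x^-\dd^2w\;w\,J^+ ,$$
which annihilates the perturbative vacuum. The factor $k^-$ is the one contained in $\epsilon_{e\varepsilon qk}$, so that
$$\mathcal F\propto\langle J^+(\hat M^2+P^2)^{-1}\,d\,(\hat M^2+Q^2)^{-1}J^\perp\rangle .$$
Here $J^\perp$ is the circular component that couples to the virtual photon. Hence $\mathcal F$ is the double Laplace transform, in $t_A-t_\gamma$ and $t_\gamma-t_V$, of
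\begin{equation}
C=\langle J^+(t_A)\,d(t_\gamma)\,J^\perp(t_V)\rangle\propto\frac{u\,h(u)}{T},\qquad
T=t_A-t_V,\quad u=\frac{t_A-t_\gamma}{T}.
\label{C}
\end{equation}
Indeed, integrating the right-hand side with $T\,\dd T\,\dd u\,e^{-T(uP^2+\bar uQ^2)}$ returns Eq.~(\ref{hdef}).

The conformal group contains an $SL(2)$ subgroup acting on $t$ by M\"obius transformations. Its special conformal generator acts as $\delta t=t^2$, $\delta w=tw$, $\delta x^-\propto|w|^2$, and changes lengths by the relative amount $t$. The weight of an operator at $w=0$ is half its collinear twist. Thus $J^+$ and $J^\perp$ have weights $1$ and $\frac32$, while $d$ has weight $1-\frac32=-\frac12$. By transverse Galilean invariance, passing from $w=0$ to $p_\perp=0$ only removes a centre-of-mass factor $1/T$. The weights in Eq.~(\ref{C}) are therefore $(j_A,j_\gamma,j_V)=(\frac12,-\frac12,1)$. The unique covariant function with these weights is $u/T$, the one-loop result.

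In QCD, a local change of lengths must be accompanied by the corresponding local change of the coupling \cite{cwi}. Here that change is $\delta a(t)=2\beta_0a^2t$, which gives
$$\sum_i\big(t_i^2\partial_{t_i}+2j_it_i\big)\,C=2\beta_0a^2\int\dd t\;t\,\frac{\delta C}{\delta a(t)}+O(a^3).$$
Using $\sum_it_i^2\partial_{t_i}u=Tu\bar u$, we obtain
\begin{equation}
T\,u\bar u\,h'(u)=2\beta_0a^2\int\dd t\,(t-t_\gamma)\,K(t),\qquad
K(t)=\frac1C\,\frac{\delta C}{\delta a(t)}\bigg|_{a=0}.
\label{ward}
\end{equation}
We could replace $t$ by $t-t_\gamma$ because $\int\dd t\,K$ is the vanishing two-loop correction.

The \emph{response function} $K$ is an insertion of the gluon Lagrangian integrated over a null plane, an operator of weight $1$. It vanishes outside $[t_V,t_A]$. At the order needed it is $SL(2)$ covariant, and so has the form
\begin{equation}
\frac{K(t)}{C_F}=\frac{T\,\ell(\chi)}{(t_A-t)(t-t_V)}+\sum_{i=A,\gamma,V}c_i\,\delta(t-t_i).
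\label{K}
\end{equation}
There is one function $\ell$ for each of the two time orderings, with cross ratios
$$\text{I }(t>t_\gamma):\ \chi=\frac{T\,(t-t_\gamma)}{(t-t_V)(t_A-t_\gamma)},\qquad
\text{II }(t<t_\gamma):\ \chi=\frac{T\,(t_\gamma-t)}{(t_A-t)(t_\gamma-t_V)}.$$
Each contact term replaces one operator by another of equal weight. It therefore multiplies the unique structure $u/T$, and the $c_i$ are constants. A derivative of a $\delta$ function would require an operator of weight lower by at least one unit. No such operator is available, since quark bilinears have twist at least two.

\section{Response to a Time-Dependent Coupling}

We now show that, in both orderings,
\begin{equation}
\ell(\chi)=\ln\chi .
\label{ell}
\end{equation}

\paragraph{Moving the photon to infinity.}
In the gauge $A^+=0$, rescaling the gluon field by a function of $x^+$ changes its canonically normalized kinetic term only by a total derivative. A time-dependent coupling thus appears only in the vertices, and $\delta/\delta a(t)$ inserts $-\mathcal O(t)$, where $\mathcal O=\partial\hat M^2/\partial a$. To lowest order $\mathcal O=\mathcal V/(2a)$, with $\mathcal V$ the $O(g)$ quark--gluon vertex.

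For a fixed operator ordering the correlator is analytic in the times, and $\ell$ depends on one cross ratio only. We may therefore determine it at $t_\gamma\to i\infty$, that is, at infinite Minkowski time. In this limit $d/t_\gamma$ acts on outgoing states as a constant times $v_1-v_2$. Here $v_i=(k_i^1+ik_i^2)/x_i$ is the transverse velocity of a parton with momentum fraction $x_i$, and $i=1,2,3$ label quark, antiquark and gluon. The constant cancels in $K$. Moreover,
$$\chi\to T/\tau,\qquad\tau=t-t_V\ \text{ in I},\qquad\tau=t_A-t\ \text{ in II}.$$

\paragraph{Amplitudes.}
Write the $q\bar q$ amplitude of an operator as $\sqrt{x_1x_2}\,\psi$, and let $U=v_1-v_2$. The pair has mass squared $M^2=x_1x_2|U|^2$. The current $J^+$ has $\psi=1$, and $J^\perp$ has $\psi=-v_2^*=x_1U^*$.

For three partons, with $\sum x_iv_i=0$, define for $i=1,2$
\begin{gather*}
\alpha=v_1-v_3,\qquad\beta=v_3-v_2,\qquad y_i=x_i+x_3,\qquad\xi_i=x_i/y_i,\\
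U_1=\xi_1\alpha+\beta,\qquad U_2=\alpha+\xi_2\beta,\qquad E_1=x_3\xi_1|\alpha|^2,\qquad E_2=x_3\xi_2|\beta|^2 .
\end{gather*}
If parton $i$ emits the gluon, $U_i$ is the relative velocity of the parent pair and $E_i$ is the energy denominator. The three-parton mass squared is
$$M_3^2=x_2y_1|U_1|^2+E_1=x_1y_2|U_2|^2+E_2 .$$
By the light-front rules \cite{lb}, the $q\bar qg$ amplitudes for the two gluon helicities are a colour matrix times $\sqrt2\,g\,\sqrt{x_1x_2}\,A_\pm/x_3$, where
\begin{equation}
A_+=\frac{\psi_1}{\alpha}+\frac{\psi_2}{\xi_2\beta}+\lambda_+,\qquad
A_-=\frac{\psi_1}{\xi_1\alpha^*}+\frac{\psi_2}{\beta^*}+\lambda_- .
\label{amp}
\end{equation}
Here $\psi_i$ is $\psi$ evaluated on the parent pair. The terms $\lambda_\pm$ come from a gluon field in the operator itself. They vanish at twist two and are independent of the velocities at twist three.

Denote the amplitudes of $J^+$ by $S_\pm$. Those of $J^\perp$, which has $\lambda_+=0$ and $\lambda_-=\bar\xi_2$, are
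\begin{equation}
A_+=\frac{M_3^2}{x_2\,\alpha\beta},\qquad A_-=-v_2^*\,S_- .
\label{ampT}
\end{equation}
These are the usual $\gamma^*\to q\bar qg$ helicity amplitudes, written with $\langle ij\rangle=\sqrt{x_ix_j}\,(v_i-v_j)$.

\paragraph{Removing the virtual corrections.}
Let $J$ be either current and $X$ an $SL(2)$ primary operator of the same weight. At distinct times, covariance makes $\langle J\,\mathcal O(t)\,X\rangle$ a constant times a power of $T$, divided by $(t_A-t)(t-t_V)$. If the constant were nonzero, the $t$ integral would diverge logarithmically at the position of $J$, and $J$ would need renormalization. Since $J$ is conserved,
\begin{equation}
\langle J\,\mathcal O(t)\,X\rangle=0 .
\label{zero}
\end{equation}
We may thus subtract from $d\,J|0\rangle$ any state created by such an $X$ or by its time derivative. We choose $X$ to cancel the lowest-order $q\bar q$ component. The remainder begins with an $O(g)$ three-parton state, and only this state contributes to $K$.

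\emph{Ordering I.} The state $(v_1-v_2)J^\perp|0\rangle$ has $\psi=M^2/x_2$. We subtract the state created by $-\partial_tX$, where $X$ is the twist-two light-ray operator with $\psi=1/x_2$. It has the weight of $J^+$, and $\psi_1=1/x_2$, $\psi_2=1/y_2$.

The positive-helicity amplitude cancels, since both states give $M_3^2(\alpha+\beta)/(x_2\alpha\beta)$. The negative-helicity remainder is
$$x_3\Psi_{\rm I}=-v_2^*(\alpha+\beta)\Big(\frac1{\xi_1\alpha^*}+\frac1{\beta^*}\Big)-M_3^2\Big(\frac1{x_2\xi_1\alpha^*}+\frac1{y_2\beta^*}\Big).$$
In the terms with $1/\alpha^*$, insert $-v_2=y_1U_1$, $\alpha+\beta=U_1+\bar\xi_1\alpha$ and the first form of $M_3^2$. In those with $1/\beta^*$, insert $-v_2=x_1U_2+\bar\xi_2\beta$, $\alpha+\beta=U_2+\bar\xi_2\beta$ and the second form. The terms $|U_i|^2$ cancel and leave
\begin{equation}
\Psi_{\rm I}=\frac{\alpha\beta^*}{\xi_1\alpha^*}+\frac{x_1\alpha^*\beta}{y_2\beta^*}+\Big(1-\frac{x_3}{x_2y_2}\Big)\alpha+\frac{y_1}{y_2}\,\beta .
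\label{PsiI}
\end{equation}
The current on the other side of $\mathcal O$ is $J^+$. We denote its pair amplitude by $\phi$, so that $\phi_1=\phi_2=1$.

\emph{Ordering II.} Take the complex conjugate of the correlator. Then apply the symmetry $1\leftrightarrow2$, $v_i\to-v_i^*$, $A_+\leftrightarrow A_-$ of Eq.~(\ref{amp}). The state becomes $(v_1-v_2)J^+|0\rangle$. The current on the other side of $\mathcal O$ becomes the transverse one with $\phi=v_1$, so that $\phi_1=x_2U_1$ and $\phi_2=y_2U_2$.

We subtract the state created by the twist-three operator with $\psi=U$. This operator has the weight of $J^\perp$, and it is primary because there is no bilinear of twist one. The positive-helicity remainder, $\bar\xi_1+\bar\xi_2/\xi_2$, is independent of the velocities and is absorbed in $\lambda_+$. The negative-helicity remainder is $x_3\Psi_{\rm II}$, with
\begin{equation}
\Psi_{\rm II}=\frac{\alpha}{x_1\alpha^*}+\frac{\beta}{y_2\beta^*}.
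\label{PsiII}
\end{equation}

\paragraph{The overlap.}
Acting on the pair $\phi$, the vertex $\mathcal V$ produces the two emission terms of $A_-$ multiplied by their energy denominators. These are $x_3\alpha\,\phi_1$ and $x_3\xi_2\beta\,\phi_2$.

In term $i$, let $x$ be the spectator's momentum fraction, and set $y=1-x$, $\xi=\xi_i$, $U=U_i$, $E=E_i$ and $M^2=xy|U|^2$. The phase-space measures are $\dd x\,\dd M^2/(16\pi^2)$ for two partons and $y\,\dd x\,\dd\xi\,\dd M^2\dd E/(16\pi^2)^2$ for three, with the azimuthal angles averaged.

In both orderings the lowest-order correlator is $1/(16\pi^2)$ times
$$\int_0^1\dd x\,x\int_0^\infty\dd M^2M^2e^{-M^2T}=\frac1{2T^2}.$$
The relative coupling factor of the overlap is $2g^2C_F/(16\pi^2\cdot2a)=C_F$. Therefore
\begin{align}
K&=-2C_FT^2\int_0^\infty\!\dd M^2\int_0^\infty\!\dd E\;\rho\;e^{-M^2T-E\tau},\label{Krho}\\
\rho&=\int_0^1\!\dd x\int_0^1\!\dd\xi\;y\,\Big[\big\langle x_1x_2\,\alpha^*\phi_1^*\,\Psi\big\rangle_{i=1}+\big\langle x_1x_2\,\xi_2\beta^*\phi_2^*\,\Psi\big\rangle_{i=2}\Big].\label{rho}
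\end{align}

For $i=1$ we have $\beta=U-\xi\alpha$, and the average is over the phases of $U$ and $\alpha$. Expanding $1/\beta^*$ in a geometric series, separately for $|U|>\xi|\alpha|$ and $|U|<\xi|\alpha|$, gives
$$\langle\alpha^*\beta\rangle=-\xi|\alpha|^2,\qquad
\Big\langle\alpha^*U^*\frac\beta{\beta^*}\Big\rangle=-\frac m{xy\xi},\qquad
\Big\langle\alpha^{*2}\frac\beta{\beta^*}\Big\rangle=|\alpha|^2-\frac m{xy\xi^2},$$
where $m=\min(x\xi E/\bar\xi,\,M^2)$. For $i=2$, interchange $\alpha$ and $\beta$. The integrand of Eq.~(\ref{rho}) becomes
\begin{align*}
\text{I}:&\quad-\frac{y^2(m+E)}{1-y\xi}+\Big[\xi(1+x)E-\frac{y(1-y\xi)}x\,m\Big],\\
\text{II}:&\quad-\frac{xy}{1-y\xi}\,m-\frac{y^2\xi}x\,m,
\end{align*}
with the term $i=1$ written first. The two explicit terms in $E$ integrate to $\mp\frac34E$ and cancel. Thus $\rho=-\int\dd x\,\dd\xi\,W\,m$, a convergent integral, with
$$W_{\rm I}=\frac{y^2}{1-y\xi}+\frac{y(1-y\xi)}x,\qquad W_{\rm II}=\frac{xy}{1-y\xi}+\frac{y^2\xi}x .$$

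Put $\omega=E/M^2$ and $D=1+\omega x$. The function $m$ depends on $E$ only for $\xi<1/D$, so
$$\frac{\partial\rho}{\partial E}=-\int_0^1\!\dd x\int_0^{1/D}\!\dd\xi\,\frac{x\xi}{\bar\xi}\,W,\qquad
\omega\,\frac{\partial}{\partial\omega}\frac{\partial\rho}{\partial E}=\int_0^1\!\dd x\,\frac{x}{D^2}\,W\Big|_{\xi=1/D}.$$
The last integrand equals
$$\text{I}:\ \frac{y^2}{(1+\omega)D}+\frac{(1+\omega)\,xy}{D^3},\qquad
\text{II}:\ \frac{xy}{(1+\omega)D}+\frac{y^2}{D^3}.$$
The change of variable $x\to y/D$ turns the second terms into $xy/D$ and $x^2/D$, respectively. The sums are then $y/(1+\omega)$ and $x/(1+\omega)$, and both integrate to $1/[2(1+\omega)]$. Since $\partial\rho/\partial E$ vanishes for $\omega\to\infty$, in \emph{both} orderings
$$\frac{\partial\rho}{\partial E}=\frac12\ln\frac E{M^2+E},\qquad\rho\big|_{E=0}=0 .$$
Integrating Eq.~(\ref{Krho}) by parts, once in $E$ and once in $M^2$, yields
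$$K=\frac{C_FT}\tau\int_0^\infty\!\dd M^2\int_0^\infty\!\dd E\,\frac{e^{-M^2T-E\tau}}{M^2+E}=\frac{C_F\,T}{\tau\,(T-\tau)}\,\ln\frac T\tau .$$
Comparison with Eq.~(\ref{K}) establishes Eq.~(\ref{ell}).

\section{Integration Constants and Cross-Checks}

Set $t_V=0$, $t_A=1$ and $t_\gamma=\bar u$. In ordering I, $\chi=(t-\bar u)/(tu)$, and
$$\int_{\bar u}^1\frac{\dd t\,\ln\chi}{1-t}=\Li_2(u)-\zeta_2,\qquad
\int_{\bar u}^1\frac{\dd t\,\ln\chi}{t(1-t)}=\int_0^1\frac{\dd\chi\,\ln\chi}{1-\chi}=-\zeta_2 .$$
This ordering contributes $C_F[\Li_2(u)-u\zeta_2]$ to the integral in Eq.~(\ref{ward}). By reflection, ordering II contributes $-C_F[\Li_2(\bar u)-\bar u\zeta_2]$. Including the contact terms, we find
$$u\bar u\,h'(u)=2\beta_0C_Fa^2\big[\Li_2(u)-\Li_2(\bar u)+(c_A-\zeta_2)\,u-(c_V-\zeta_2)\,\bar u\big].$$
By Eq.~(\ref{Hprop}), the general solution is
\begin{equation}
h=1+\beta_0C_Fa^2\,[H(u)+B(u)],\qquad B(u)=b_0+b_1\ln u+b_2\ln\bar u .
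\label{gen}
\end{equation}

To fix the $b_i$ we use the form factors of Ref.~\cite{mm}. Let $r=q\cdot k/q^2$, so that $P^2=Q^2(1+2r)$. At $k^2=0$, and in units of $iN_c/(16\pi^2q^2)$, Eqs.~(9) and (23)--(25) of that paper give
\begin{gather*}
w_L=\frac8{1+2r},\qquad w_T^{(-)}+\tilde w_T^{(-)}=O(r^3),\\
w_T^{(+)}-w_T^{(-)}=4-\tfrac83r+\tfrac83r^2+\beta_0C_Fa^2\big(\tfrac83r-\tfrac83r^2\big)+O(r^3).
\end{gather*}
All logarithms of $k^2$ cancel in these combinations. Applied to the tensor basis of Ref.~\cite{mm}, the projection (\ref{proj}) selects
$$w_L-\frac{w_T^{(+)}-w_T^{(-)}}{1+2r}-\big(w_T^{(-)}+\tilde w_T^{(-)}\big)=\frac{8Q^2\mathcal F}N .$$
Hence
$$\frac{P^2\mathcal F}N=\frac12+\frac r3-\frac{r^2}3-\beta_0C_Fa^2\Big(\frac r3-\frac{r^2}3\Big)+O(r^3).$$
By Eq.~(\ref{hdef}), the same quantity is $\int_0^1\dd u\,h\,(u+2r\,u\bar u-4r^2u^2\bar u)+O(r^3)$. The one-loop terms agree. The three-loop terms require
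\begin{equation}
\int_0^1\dd u\,(H+B)\,\{u,\;u\bar u,\;u^2\bar u\}=\{0,\;-\tfrac16,\;-\tfrac1{12}\}.
\label{mom}
\end{equation}

The function $H$ alone satisfies all three conditions. It is symmetric under $u\leftrightarrow\bar u$ and has zero integral by Eq.~(\ref{Hprop}), which gives the first. An integration by parts gives the second:
$$\int_0^1\dd u\,u\bar uH=\frac16\int_0^1\dd u\,(1-2u)\,u\bar uH'=\frac23\int_0^1\dd u\,(1-2u)\,\Li_2(u)=-\frac16 .$$
The third follows from the second by symmetry.

Consequently $uB(u)$ is orthogonal to all quadratic polynomials. Unless $B\equiv0$, it must change sign at least three times in $(0,1)$. But $B'$ either vanishes identically or has at most one zero, so $B$ changes sign at most twice. Therefore $B\equiv0$, which completes the derivation of Eq.~(\ref{main}).

\paragraph{First check: the axial anomaly.}
Since $\int_0^1\dd u\,H=0$, we have $\int_0^\infty\dd s\,\sigma=N$ for every $Q^2$. This is the anomaly sum rule \cite{ht}, which we did not impose. Equation~(\ref{main}) realizes the possibility anticipated in Ref.~\cite{lm}: a nonzero correction with vanishing integral.

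\paragraph{Second check: collinear factorization.}
For $s\ll Q^2$, far from the expansion point of Ref.~\cite{mm}, our result behaves as
\begin{equation}
H\to2\zeta_2\ln(Q^2/s)-6\zeta_3 .
\label{log}
\end{equation}
Factorization predicts the $n_f$-dependent part of this logarithm independently. In this limit $h$ is the convolution of the hard amplitude, $1/(3x)+O(a)$, with a distribution $6x\bar x+O(a)$. The logarithm has two sources.

The first is the one-loop hard correction $-5C_F\,a(Q^2)$ \cite{nlo}, whose running contributes $5\beta_0C_Fa^2\ln Q^2$. The second is the $\beta_0$ part of the two-loop evolution kernel \cite{erbl},
$$2\beta_0C_Fa^2\Big[\theta(x'-x)\,\frac x{x'}\Big\{\Big(1+\frac1{x'-x}\Big)\Big(\frac53+\ln\frac x{x'}\Big)+1\Big\}+(x,x'\to\bar x,\bar x')\Big]_+ .$$
Only its logarithmic term acts nontrivially on $6x'\bar x'$. The convolution of the square bracket with $6x'\bar x'$ and $1/(3x)$ is $-\frac54$ from $x<x'$ and $\zeta_2-\frac54$ from $x>x'$. The total coefficient is $5+2(\zeta_2-\frac52)=2\zeta_2$, in agreement with Eq.~(\ref{log}).

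This tests the new part of the calculation. With $\ell=\kappa\ln\chi$ in place of Eq.~(\ref{ell}), the conditions (\ref{mom}) would give the coefficient $2\zeta_2\kappa+3(1-\kappa)$, which is correct only for $\kappa=1$.

\section{Form Factors for the Transitions $(\pi^0,\eta,\eta')\to\gamma\,\gamma^*$}

Let $z=\seff/(\seff+Q^2)$. Equations~(\ref{sr}), (\ref{main}) and (\ref{Hprop}) give the \emph{three-loop LD sum rule}
\begin{equation}
F_{\pi\gamma}(Q^2)=\frac{1+\delta}{2\sqrt2\,\pi^2f_\pi}\,\frac{\seff}{\seff+Q^2},\qquad
\delta=2\beta_0C_Fa^2\Big[\Lambda(z)-\frac{\bar z}z\,\Lambda(\bar z)\Big].
\label{ff}
\end{equation}
It holds for any choice of $\seff(Q^2)$. The formula of Refs.~\cite{blm,lm} is the case $\delta=0$. The correction vanishes at $Q^2=0$, as the anomaly demands, and at $Q^2=\seff$.

For $\eta$ and $\eta'$, the same relative correction applies to the flavour-octet sum rule in the chiral limit. It thus cannot make the pion behave qualitatively differently from its octet partner. The singlet current receives further three-loop graphs, with two gluons in the axial channel, which we have not calculated.

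The growth caused by $\delta$ can be bounded. At fixed $\seff$ and $\alpha_{\rm s}$, Eq.~(\ref{Hprop}) implies
$$\frac{\dd\delta}{\dd\ln Q^2}=-2\beta_0C_Fa^2\,\frac{\bar z}z\,\Lambda(\bar z).$$
For $u\ge\frac12$, Eq.~(\ref{lam}) and $\Li_2(u)\le\zeta_2u$ give $0\le\Lambda'(u)\le\zeta_2$. Hence $0\le-\Lambda(\bar z)\le\zeta_2z$ for $Q^2\ge\seff$. For three flavours $2\zeta_2\beta_0C_Fa^2=\alpha_{\rm s}^2/4$, so for all $Q^2\ge\seff$
\begin{equation}
0\le\frac{\dd\delta}{\dd\ln Q^2}\le\frac{\alpha_{\rm s}^2}4,\qquad0\le\delta\le\frac{\alpha_{\rm s}^2}4\ln\frac{Q^2}{\seff}.
\label{bound}
\end{equation}
The bound on the slope is saturated for $Q^2\gg\seff$, where
\begin{equation}
\delta\to\frac{\alpha_{\rm s}^2}4\Big[\ln\frac{Q^2}{\seff}+1-\frac{3\zeta_3}{\zeta_2}\Big]\approx\frac{\alpha_{\rm s}^2}4\Big[\ln\frac{Q^2}{\seff}-1.19\Big].
\label{asym}
\end{equation}
For example, with $\alpha_{\rm s}=0.3$ and $\seff=0.67\ \mathrm{GeV}^2$, the form factor at $Q^2=40\ \mathrm{GeV}^2$ increases by $6$--$7\%$.

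Equation~(\ref{asym}) has exactly the form postulated in Ref.~\cite{kot} to describe the {\sc BaBar} data. The fit in that paper corresponds to $\delta\approx0.28\,[\ln(Q^2/\seff)-2.74]$. A slope of $0.28$ would require $\alpha_{\rm s}>1$, whereas $\alpha_{\rm s}=0.3$--$0.5$ gives $0.02$--$0.06$. Radiative corrections had been expected to be too small for this purpose \cite{kot2}. Equation~(\ref{bound}) establishes this for the leading one.

The logarithm also bears on the \emph{asymptotic threshold}. For $Q^2\to\infty$ it must be resummed by the standard evolution equation \cite{lb}. All Gegenbauer components but the lowest then die out, in $\sigma$ just as in $F_{\pi\gamma}$. The lowest component is the axial current itself, so $Q^2\sigma\to N R(s)$, where $R=1+\alpha_{\rm s}/\pi+\dots$ is the normalized two-point spectral density. The limit $Q^2F_{\pi\gamma}\to\sqrt2f_\pi$ then requires, order by order in the coupling,
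$$\int_0^{\seff(\infty)}\dd s\,R(s)=4\pi^2f_\pi^2,\qquad
\seff(\infty)=4\pi^2f_\pi^2\Big(1-\frac{\alpha_{\rm s}}\pi+\dots\Big).$$
Here $\alpha_{\rm s}$ is evaluated at a scale of order $\seff$ and does not decrease with $Q^2$. The limit $4\pi^2f_\pi^2$ used in Ref.~\cite{blm} is the zeroth-order term of this relation.

The spectral density (\ref{main}) is a result of perturbative QCD and does not depend on duality. Its use in Eq.~(\ref{ff}) does: a constant threshold remains a model assumption, and the scale of $\alpha_{\rm s}$ in $\delta$ is not fixed at this order. Within LD, the three-loop term produces a slow rise of $Q^2F_{\pi\gamma}$, but it cannot produce the rise reported by {\sc BaBar}.

\end{document}
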